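\documentclass[aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,bookmarks=false]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\intk}{\int\frac{dk}{2\pi}\,}
\newcommand{\mm}{\mathfrak{m}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{All Light Cones in the Full Counting Statistics of the Quenched Ising Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the distribution of the transverse magnetization of $\ell$
adjacent spins after a field quench in the transverse field Ising chain.
Groha, Essler and Calabrese found an expansion of its generating function
in infinitely many light cones and conjectured the first few coefficients.
We obtain every coefficient in closed form and prove the resulting formula
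with an error $O(\ln\ell)$ that is uniform in time. It holds for all
initial and final fields when the counting parameter lies in a strip, and
determines the cumulants and the large deviations. The light cones are
traced to chains of linked quasi-particle pairs. For non-critical quenches
and sufficiently large $t/\ell$ we also find the exponential decay rate of
the characteristic function on its whole period, in the sense of
convergence in the mean. Where the stationary symbol has non-zero winding
number, this rate does not approach the stationary one as
$t/\ell\to\infty$.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The probability distribution of an observable on a large subsystem, its
full counting statistics (FCS), depends on correlation functions of all
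orders. Its evolution after a quantum quench is by now well studied for
\emph{conserved} charges. Quasi-particle arguments \cite{PBC}, space-time
duality \cite{BCCKR,BKCCR,TKBC} and hydrodynamics \cite{HDR,HB} give its
form at the ballistic scale. For free fermions emitted in pairs the result
has a single light cone, as do the entanglement entropy \cite{CC,FC} and
the order parameter correlator of the Ising chain \cite{CEF}.

Much less is known for observables that are not conserved. The basic
example is the transverse magnetization of the transverse field Ising
chain, whose equilibrium FCS was studied in Refs.~\cite{CD,IA,Klich}. For
a quench of the field, Groha, Essler and Calabrese \cite{GEC} proposed that
the characteristic function of a block of $\ell$ spins behaves as
\be
\ln\chi\approx\ell\ln\cos\lambda+\frac{\ell}{2}\sum_{n\ge0}\intk
\Big(1-\frac{2n|v_k|t}{\ell}\Big)_+\sum_{m=0}^{n+1}
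\cos(2m\eps_kt)\,f_{n,m}(\lambda,k)+{\rm const},
\label{GECformula}
\ee
where $x_+=\max(x,0)$. Their derivation combines a conjectured identity
with a stationary phase approximation. The functions $f_{0,0}$, $f_{1,0}$
and $f_{2,0}$ were inferred from fifteen terms of their series, and only
partial results were given for $m>0$. They left open the origin of the
multiple light cones, and also the regime of large $\lambda$ after quenches
into the ferromagnetic phase, where their approximation fails. Later work
gave a Fredholm determinant representation \cite{GDE} and results for the
order parameter statistics \cite{Collura}. To our knowledge the remaining
coefficients have not been found and \eqref{GECformula} has not been proved.

In this work we determine all the light-cone coefficients and all the
oscillating terms, with a rigorous error bound (Theorem~\ref{thm:ising}).
This follows from a Szeg\H{o}-type formula for block Toeplitz determinants
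with a rapidly oscillating symbol (Theorem~\ref{thm:general}), which is not
specific to the Ising chain. We then treat large $\lambda$, including the
regime of non-zero winding number (Theorem~\ref{thm:large}).

Three ideas are borrowed. The expansion of Toeplitz traces in walks goes
back to Kac \cite{Kac}, and the range of a walk also appears in the
stationary phase calculations of Refs.~\cite{FC,CEF,GEC}. Logarithmic
trace-norm bounds for almost commuting projections are familiar from
Refs.~\cite{LW,Sobolev}, although we need a version that is uniform in
time. The potential theory in section~\ref{sec:large} follows work on
non-normal Toeplitz matrices \cite{Widom,Tilli}.

Section~\ref{sec:model} introduces the model. Section~\ref{sec:toeplitz}
derives the general determinant formula and section~\ref{sec:analytic}
evaluates it for the Ising chain. Section~\ref{sec:large} deals with large
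$\lambda$, and section~\ref{sec:conc} lists what remains open. Two
appendices contain the technical estimates.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The model and the generating function}
\label{sec:model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Transverse field quench}
The infinite chain is prepared in the $\mathbb Z_2$-invariant ground state
of $H(h_0)$ and evolves with
\be
H(h)=-\sum_j\big[\sigma^x_j\sigma^x_{j+1}+h\sigma^z_j\big],\qquad h_0,h\ge0 .
\ee
The dispersion relation, Bogoliubov angle and group velocity are
\be
\eps_k=2|h-e^{ik}|,\qquad
e^{i\theta_k}=\frac{h-e^{ik}}{|h-e^{ik}|},\qquad
v_k=\eps'_k=-2h\sin\theta_k .
\label{disp}
\ee
We write $\theta^0_k$ for the angle at field $h_0$ and set
$\Delta_k=\theta_k-\theta_k^0$. The generating function is
\be
\chi(s,\ell,t)=\langle\psi(t)|e^{sS^z(\ell)}|\psi(t)\rangle,\qquad
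S^z(\ell)=\sum_{j=1}^\ell\sigma^z_j,\qquad s\in\mathbb C .
\ee
The characteristic function corresponds to $s=i\lambda$. Its modulus has
period $\pi$ in $\lambda$.

\subsection{Determinant representation}
For a matrix function $g(k)$ let $T_\ell(g)$ be the matrix with blocks
$\hat g(x-y)=\intk e^{ik(x-y)}g(k)$, where $1\le x,y\le\ell$. Momentum
integrals run over a full period. We take from Ref.~\cite{GEC} (see also
\cite{Klich}) the exact consequence of Wick's theorem
\be
\chi(s,\ell,t)^2=\det T_\ell\big(\cosh s+\sinh s\,V(k,2\eps_kt)\big),
\label{detrep}
\ee
where, in terms of Pauli matrices $\tau_{x,y,z}$,
\be
V(k,\varphi)=e^{i\theta_k\tau_z/2}\big[\cos\Delta_k-i\sin\Delta_k
(\tau_z\cos\varphi-\tau_x\sin\varphi)\big]e^{i\theta_k\tau_z/2}.
\label{V}
\ee
In the notation of Ref.~\cite{GEC}, $V=i\hat t'$. The matrix $V$ lies in
$SU(2)$, and hence
\be
\det(\cosh s+\sinh s\,V)=\cosh2s+\mm(k,\varphi)\sinh2s,\qquad
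\mm=\tfrac12\tr V=\cos\theta_k\cos\Delta_k+\sin\theta_k\sin\Delta_k\cos\varphi .
\label{detsymbol}
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Toeplitz determinants with an oscillating symbol}
\label{sec:toeplitz}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we consider a general symbol $M(k,2\eps_kt)$ of fixed block
size, subject to three assumptions.
\begin{itemize}
\item[(i)] $\eps_k$ is real, continuous and periodic. The circle splits into
finitely many closed intervals on each of which $\eps_k$ is $C^1$ with
monotone derivative $v_k$.
\item[(ii)] $M(k,\varphi)=\sum_{|m|\le R}M_m(k)e^{-im\varphi}$, and the $M_m$
have bounded variation.
\item[(iii)] There is a number $\gamma\in\mathbb C$ with
$\|1-\gamma M(k,\varphi)\|\le r<1$ for all $k$ and $\varphi$.
\end{itemize}
Logarithms are defined by $\ln M=\ln(\gamma M)-\ln\gamma$ and the power
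series in $1-\gamma M$, and likewise for finite sections of $M$. At fixed
$k$ we introduce the Toeplitz determinants in the variable $\varphi$ and
their second differences,
\be
D_N(k)=\det\big(M_{n'-n}(k)\big)_{n,n'=1}^N,\qquad
f_0=\ln D_1,\qquad f_n=\ln D_{n+1}-2\ln D_n+\ln D_{n-1},
\label{DN}
\ee
with $D_0=1$. Throughout, $\ell\ge2$ and constants are independent of
$\ell$ and $t$. We write $\|g\|_{\rm BV}$ for the supremum of $\|g\|$ plus
the total variation of $g$.

\subsection{Almost commuting projections}
We identify $g(k)$ with the operator on the infinite chain whose matrix
elements are $\hat g(x-y)$. Let $P$ be the projection on the sites
$1,\dots,\ell$, and for real $u$ let
\be
E_u=e^{-iu\eps_k},\qquad P_u=E_uPE_{-u}.
\ee
Semiclassically $P_u$ projects on the block displaced by $uv_k$. We write
$A\approx B$ if the trace norm satisfies $\|A-B\|_1\le C\ln\ell$. The
following is proved in Appendix~\ref{app:trace}.

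\begin{lemma}\label{lem}
Under assumption (i), and uniformly in all real $u,u_1,u_2,u_3$:
\begin{itemize}
\item[(a)] $\|[P_u,g]\|_1\le C\|g\|_{\rm BV}\ln\ell$;
\item[(b)] $P_{u_1}P_{u_2}P_{u_3}\approx P_{\min u_i}P_{\max u_i}$;
\item[(c)] for bounded $g$,
$\Tr[gPE_uP]=\intk\tr g(k)\,e^{-iu\eps_k}(\ell-|uv_k|)_++O(\|g\|_\infty\ln\ell)$.
\end{itemize}
\end{lemma}

\subsection{Expansion in walks}
Rescaling $M$ does not change $f_n$ for $n\ge1$, so we take $\gamma=1$. Put
$a=1-M=\sum_ma_me^{-im\varphi}$, $E=E_{2t}$ and $P^{(n)}=P_{2nt}$. With
$T=\sum_mPa_mE^mP$ we have
\be
\ln\det T_\ell(M)=-\sum_{j\ge1}\frac1j\Tr T^j,\qquad
T^j=\sum P^{(0)}a_{m_1}P^{(n_1)}\cdots a_{m_j}P^{(n_j)}E^{n_j}.
\label{series}
\ee
The last sum is over walks $n_i=m_1+\dots+m_i$ starting at $n_0=0$. By
Lemma~\ref{lem} only the extreme positions of a walk matter. There are
exponentially many walks, so we group them before estimating errors.

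Let $c^j_{pqn}(k)$ be the sum of $a_{m_1}\cdots a_{m_j}$ over walks with
minimum $p$, maximum $q$ and endpoint $n$. There are $O(j^3)$ such triples.
The sum over walks from $0$ to $n$ that stay in an interval $I$ is the
$(0,n)$ block of $(a_I)^j$, where $a_I=(a_{n'-n})_{n,n'\in I}$. As a section
of a Laurent matrix, $a_I$ has norm at most $r$. Inclusion--exclusion over
the intervals $[p,q]$, $[p+1,q]$, $[p,q-1]$ and $[p+1,q-1]$ therefore gives
\be
\|c^j_{pqn}\|_\infty\le4r^j,\qquad \|c^j_{pqn}\|_{\rm BV}\le Cjr^{j-1}.
\label{cbound}
\ee
Define $W_0=P$ and $W_j=\sum_{p,q,n}c^j_{pqn}P^{(p)}P^{(q)}E^n$. Then
\be
W_j\,aP=\sum_{p,q,n,m}c^j_{pqn}\,P^{(p)}P^{(q)}a_mP^{(n+m)}E^{n+m}.
\ee
We commute $a_m$ through the two projections on its left by
Lemma~\ref{lem}(a), and reduce the three projections to two by
Lemma~\ref{lem}(b). The result is exactly $W_{j+1}$, and the error is at
most $C(j+1)^3r^j\ln\ell$ in trace norm. Since
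\[
T^{j+1}-W_{j+1}=(T^j-W_j)aP+(W_jaP-W_{j+1})
\]
and $\|aP\|\le r$, induction gives
$\|T^j-W_j\|_1\le Cj^4r^{j-1}\ln\ell$.

Let $L=q-p$ be the range of the walk. As $E$ commutes with $c=c^j_{pqn}$, we
have $\Tr[cP^{(p)}P^{(q)}E^n]=\Tr[cE^{n-L}PE^LP]$. Lemma~\ref{lem}(c) now
yields
\be
\Tr T^j=\sum_{p,q,n}\intk\tr c^j_{pqn}\;e^{-2in\eps_kt}
\big[\ell-\min(\ell,2L|v_k|t)\big]+O(j^4r^{j-1}\ln\ell).
\label{trace}
\ee
The terms proportional to $\ell$ add up to $\ell\intk\tr a(k,2\eps_kt)^j$.
In the remaining terms with $n\neq0$ we use
\be
\min(\ell,2L|v_k|t)\,e^{-2in\eps_kt}=\frac in\,{\rm sgn}(v_k)
\min\Big(\frac{\ell}{2|v_k|t},L\Big)\,\partial_ke^{-2in\eps_kt}.
\label{ibp}
\ee
By (i) the prefactor has total variation $O(L)$. After an integration by
parts, \eqref{cbound} bounds the sum of these terms by $Cj^5r^{j-1}$.

Only closed walks are left. A closed walk of range $L$ fits into an
interval of $N$ sites in $(N-L)_+$ ways, so that
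\[
\tr(a_{[1,N]})^j=\sum_{p,q}(N-q+p)_+\tr c^j_{pq0}.
\]
We multiply by $-1/j$, sum over $j$ and take the second difference in $N$.
This identifies
\be
f_L=-\sum_{j\ge1}\frac1j\sum_{q-p=L}\tr c^j_{pq0}.
\label{fwalk}
\ee
A walk of range $L$ has at least $L/R$ steps, so $f_L$ decays exponentially
in $L$, uniformly in $k$. Summing \eqref{fwalk} over $L$ gives
\be
\sum_{n\ge0}f_n(k)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\ln\det M(k,\varphi).
\label{sumrule}
\ee

\subsection{Result for the determinant}
All the errors above are summable over $j$. Inserting \eqref{trace} into
\eqref{series} thus proves the following.

\begin{theorem}\label{thm:general}
Under assumptions (i)--(iii), for all $\ell\ge2$ and $t\ge0$,
\be
\ln\det T_\ell\big(M(k,2\eps_kt)\big)=\ell\intk\ln\det M(k,2\eps_kt)
-\sum_{n\ge1}\intk\min(\ell,2n|v_k|t)\,f_n(k)+O(\ln\ell).
\label{general}
\ee
The constant depends only on $r$, $R$, the block size, the number of
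intervals in (i) and the norms $\|\gamma M_m\|_{\rm BV}$.
\end{theorem}

Now let $\ell\to\infty$ with $t/\ell\to\zeta\in(0,\infty)$, and suppose that
$v_k\ne0$ almost everywhere. By the Riemann--Lebesgue lemma the integrand of
the first term can be replaced by its average \eqref{sumrule}. Setting
$\nu_k=1/(2|v_k|\zeta)$ we find
\be
\frac1\ell\ln\det T_\ell\longrightarrow\intk\sum_{n\ge0}
\Big(1-\frac n{\nu_k}\Big)_+f_n(k)=\intk\langle\ln D_N\rangle_k ,
\label{limit}
\ee
where
\be
\langle F_N\rangle_k=\frac1{\nu_k}\sum_{N\ge1}\big(1-|N-\nu_k|\big)_+F_N .
\label{avg}
\ee
The equality in \eqref{limit} holds because $\sum_n(\nu-n)_+f_n$ is the
linear interpolation of $\ln D_N$ between integer values of $\nu$. At most
two values of $N$ contribute to \eqref{avg}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analytic results for the generating function}
\label{sec:analytic}
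%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We return to $M=\cosh s+\sinh s\,V$. Assumptions (i) and (ii) hold for all
$h_0$ and $h$, including the critical values.

\subsection{The determinants $D_N$}
Let $A_N(k)=(V_{n'-n}(k))_{n,n'=1}^N$ be the section of $V$ in the variable
$\varphi$. We conjugate \eqref{V} by $e^{i\theta_k\tau_z/2}$ and rotate
$(\tau_z,\tau_x)\to(\tau_x,\tau_y)$. Neither step depends on $\varphi$, and
the symbol becomes
\[
e^{i\theta_k\tau_x}\left[\cos\Delta_k-i\sin\Delta_k
\begin{pmatrix}0&e^{i\varphi}\\e^{-i\varphi}&0\end{pmatrix}\right].
\]
Hence, up to unitary equivalence on $\mathbb C^{2N}$,
\be
A_N=e^{i\theta_kX}\big(\cos\Delta_k-i\sin\Delta_k\,X'\big).
\label{AN}
\ee
Here $X$ exchanges the basis vectors $2j-1$ and $2j$. The matrix $X'$
exchanges $2j$ and $2j+1$, and annihilates the first and last basis vectors.
Since $\det e^{i\theta_kX}=1$, we obtain $D_N=\det(\mu-ibX-icX')$ with
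\be
\mu=\cos\theta_k\cosh s+\cos\Delta_k\sinh s,\qquad
b=\sin\theta_k\cosh s,\qquad c=\sin\Delta_k\sinh s .
\label{mubc}
\ee
Separating odd and even indices gives $D_N=\det(\mu^2+BB^T)$, where $B$ is
the $N\times N$ bidiagonal matrix with $b$ on the diagonal and $c$ next to
it. Expanding this tridiagonal determinant,
\be
D_{N+1}=(\mu^2+b^2+c^2)D_N-b^2c^2D_{N-1},\qquad D_0=1,\quad D_1=\mu^2+b^2 .
\label{rec}
\ee
Let $\Lambda_\pm$ be the roots of
$\Lambda^2-(\mu^2+b^2+c^2)\Lambda+b^2c^2$, with
$|\Lambda_+|\ge|\Lambda_-|$. Then
\be
D_N=\frac{(\Lambda_+-c^2)\Lambda_+^N-(\Lambda_--c^2)\Lambda_-^N}
{\Lambda_+-\Lambda_-}.
\label{Dclosed}
\ee
By \eqref{rec} the combination $D_{n+1}D_{n-1}-D_n^2$ is multiplied by
$b^2c^2$ when $n$ increases by one. It equals $\mu^2c^2$ for $n=1$.
Therefore
\be
f_n=\ln\left[1+\frac{\mu^2\,b^{2n-2}c^{2n}}{D_n^2}\right],\qquad n\ge1 .
\label{fn}
\ee

\subsection{Result for $\chi(s,\ell,t)$}
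It remains to check assumption (iii). For $|{\rm Im}\,s|<\pi/4$ we have
$|\tanh s|<1$, and we can take $\gamma=1/\cosh s$.

For a large class of quenches (iii) also holds on the whole real
$\lambda$ axis. By \eqref{detsymbol}, $\mm$ lies between $\cos\theta_k^0$
and $\cos(2\theta_k-\theta_k^0)$. For fields larger than one, $\theta_k$ and
$\theta_k^0$ have the same sign, and $|\theta_k|$ decreases with $h$ and is
at most $\arcsin(1/h)$. It follows that $\mm\ge\mm_0>0$ whenever
\be
h_0>1\qquad\text{and}\qquad h>\min(h_0,\sqrt2).
\label{para}
\ee
The eigenvalues of the normal matrices $\cos\lambda+i\sin\lambda\,V$ then
lie in $\{\cos\lambda+iz\sin\lambda:|z|\le1,\ {\rm Re}\,z\ge\mm_0\}$. This
compact convex set does not contain $0$, so it lies in a disc that does not
contain $0$. We take $1/\gamma$ to be the centre of the disc. By compactness
finitely many choices of $\gamma$ cover $|\lambda|\le\pi/2$.
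Theorem~\ref{thm:general} and \eqref{detrep} now give our main result.

\begin{theorem}\label{thm:ising}
Let $h_0,h\ge0$ and let $s$ range over a compact subset of the strip
$|{\rm Im}\,s|<\pi/4$. Uniformly in $s$, $\ell\ge2$ and $t\ge0$,
\be
\ln\chi(s,\ell,t)=\frac\ell2\intk\ln\big[\cosh2s+\mm(k,2\eps_kt)\sinh2s\big]
-\frac12\sum_{n\ge1}\intk\min(\ell,2n|v_k|t)\,f_n(k)+O(\ln\ell),
\label{main}
\ee
with $f_n$ given by \eqref{mubc}, \eqref{Dclosed} and \eqref{fn}. All
logarithms are continued from $s=0$. If \eqref{para} holds, the same is true
for $s=i\lambda$ on the whole period $|\lambda|\le\pi/2$.
\end{theorem}

The oscillating terms are all contained in the first integral. Its integrand
is the logarithm of $\mu^2+b^2+c^2+2bc\cos\varphi$, which does not vanish
for real $\varphi$. Thus $\xi=bc/\Lambda_+$ satisfies $|\xi|<1$ uniformly,
and
\be
\ln\big[\cosh2s+\mm\sinh2s\big]=\ln\Lambda_+
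-2\sum_{m\ge1}\frac{(-\xi)^m}{m}\cos m\varphi .
\label{harmonics}
\ee
This gives every harmonic for quenches of any size. The light-cone weights
that multiply the harmonics in \eqref{GECformula} are not needed, because by
\eqref{ibp} such weights change $\ln\chi$ only by $O(1)$.

For $h>0$ the ratio $\xi/v_k$ has bounded variation, by \eqref{disp} and
\eqref{mubc}. One integration by parts shows that the harmonics contribute
$O(\ell/t)$ to \eqref{main}. Using \eqref{sumrule},
\be
\ln\chi(s,\ell,t)=\ell\,\Phi(s,t/\ell)+O(\ln\ell+\ell/t),\qquad
\Phi(s,\zeta)=\frac12\intk\sum_{n\ge0}(1-2n|v_k|\zeta)_+f_n
=\frac12\intk\langle\ln D_N\rangle_k .
\label{Phi}
\ee

To compare with Ref.~\cite{GEC}, set $s=i\lambda$ and divide $\mu$, $b$ and
$c$ by $\cos\lambda$, which leaves \eqref{fn} unchanged. Then
$\mu=\cos\theta_k+i\cos\Delta_k\tan\lambda$, $b=\sin\theta_k$,
$c=i\sin\Delta_k\tan\lambda$, and
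\be
f_1=\ln\Big[1+\frac{\mu^2c^2}{(\mu^2+b^2)^2}\Big],\qquad
f_2=\ln\Big[1+\frac{\mu^2b^2c^4}{((\mu^2+b^2)^2+\mu^2c^2)^2}\Big].
\ee
These are exactly the conjectured $f_{1,0}$ and $f_{2,0}$. By the symmetry
$k\to-k$, our $f_0$ has the same integral as $2\ln\cos\lambda+f_{0,0}$, where
$f_{0,0}=2\ln(1+i\cos\Delta_k\tan\lambda\,e^{i\theta_k})$.

The order of the error in Theorem~\ref{thm:ising} cannot be improved for all
parameters. For $h_0=1$ and $t=0$ the connected $\sigma^z$ correlator at
distance $x\neq0$ is $4/[\pi^2(4x^2-1)]$ \cite{Pfeuty}. The variance then
contains a term $-(2/\pi^2)\ln\ell$, while the explicit terms in
\eqref{main} are linear in $\ell$.

\subsection{Quasi-particle picture}
The formulas \eqref{AN} and \eqref{Phi} have a simple interpretation. The
quench emits pairs $(k,-k)$ whose members are a distance $2|v_k|t$ apart at
time $t$. A conserved charge counts each quasi-particle separately, so
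different pairs contribute independently. The operator $\sigma^z$, however,
also creates and annihilates pairs, with amplitude $\sin\theta_k$. It
therefore links the right mover of one pair to the left mover of
\emph{another} pair that has reached the same point.

The pairs thus form chains with spacing $2|v_k|t$. The links made by the
observable are the matrix $X$, and those made by the initial state are
$X'$. A chain with $N$ points inside the block contributes the factor $D_N$,
and \eqref{avg} averages over the position of the chain. The $n$-th light
cone marks the time after which the block cannot hold $n+1$ points.

If $b=0$ the chains fall apart, $f_n=0$ for $n\ge2$, and a single light cone
survives. This happens at $\lambda=\pi/2$. There, under condition
\eqref{para}, Eq.~\eqref{main} reduces to
\[
\ln|\chi|=\intk\min(\ell,2|v_k|t)\ln\cos\Delta_k+O(\ln\ell).
\]
This is the Kramers--Wannier dual of the result of Ref.~\cite{CEF} for the
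order parameter.

\subsection{Cumulants and probability distribution}
The error in \eqref{main} is analytic and uniformly bounded near $s=0$. By
Cauchy's estimate we may differentiate, and every cumulant follows with an
error $O(\ln\ell)$. Since $f_n=O(s^{2n})$, the $j$-th cumulant involves only
the light cones with $n\le j/2$. For example,
\be
C_2=2\ell\intk\big[1-\mm(k,2\eps_kt)^2\big]
-\intk\min(\ell,2|v_k|t)\sin^2\Delta_k\cos^2\theta_k+O(\ln\ell).
\ee

The strip contains the whole real $s$ axis, on which $\Phi(s,\zeta)$ is
finite and analytic. The G\"artner--Ellis theorem \cite{DZ} states that a
finite and differentiable limiting cumulant generating function on
$\mathbb R$ implies a large deviation principle, with its Legendre transform
as rate function. Hence for $h>0$ and $t/\ell\to\zeta\in(0,\infty)$ the
variable $S^z(\ell)/\ell$ obeys a large deviation principle with speed
$\ell$ and rate function
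\be
I(x,\zeta)=\sup_{s\in\mathbb R}\big[sx-\Phi(s,\zeta)\big].
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large-$\lambda$ regime}
\label{sec:large}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For $|\lambda|>\pi/4$ assumption (iii) can fail. We now study $|\chi|$
without it. In this section $h>0$, $\ell\to\infty$ and
$t/\ell\to\zeta\in(0,\infty)$. In the variable $z=-\coth s=i\cot\lambda$ we
have $M=\sinh s\,(V-z)$. Define
\be
{\cal U}_\ell(z)=\frac1\ell\ln|\det(T_\ell(V)-z)|,\qquad
{\cal U}(z)=\intk\big\langle\ln|\det(A_N(k)-z)|\big\rangle_k .
\ee
Both are logarithmic potentials of positive measures of mass $2$ in the
closed unit disc. The second measure is supported on the set $Z_\zeta$,
defined as the closure of the set of all eigenvalues of $A_N(k)$ with
$|N-\nu_k|<1$. Let $\Omega_\zeta$ be the unbounded component of
$\mathbb C\setminus Z_\zeta$.

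\subsection{Extension beyond the strip}
We first show that for every $z$
\be
\limsup\,{\cal U}_\ell(z)\le{\cal U}(z).
\label{upper}
\ee
For $\eta>0$ consider the doubled symbol
\[
M^\eta=\begin{pmatrix}\eta&i(V-z)\\ i(V-z)^\dagger&\eta\end{pmatrix}.
\]
It is $\eta$ plus a bounded anti-Hermitian matrix, so (iii) holds with a
small positive $\gamma$. With $Y=T_\ell(V)-z$ we have
$\det T_\ell(M^\eta)=\det(\eta^2+Y^\dagger Y)\ge|\det Y|^2$. Applying
\eqref{limit} to $M^\eta$ gives
\[
2\limsup\,{\cal U}_\ell(z)\le\intk\big\langle\ln\det
[\eta^2+(A_N-z)^\dagger(A_N-z)]\big\rangle_k .
\]
Monotone convergence as $\eta\downarrow0$ proves \eqref{upper}.

Next, take any subsequence along which the eigenvalue measures of
$T_\ell(V)$ converge weakly, and let ${\cal U}_*$ be the potential of the
limit. The map $z'\mapsto\ln|\,\cdot-z'|$ is continuous into $L^1$ of any
disc and into $L^1$ of any line segment. Hence
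${\cal U}_\ell\to{\cal U}_*$ in both senses.

By \eqref{upper}, ${\cal U}_*\le{\cal U}$ almost everywhere. On
$\Omega_\zeta$ the function ${\cal U}$ is harmonic, so ${\cal U}_*-{\cal U}$
is subharmonic there, and by the sub-mean value inequality it is
non-positive everywhere in $\Omega_\zeta$. It vanishes for $|z|>1$, by
\eqref{limit} with $M=V-z$. The maximum principle then gives
${\cal U}_*={\cal U}$ on all of $\Omega_\zeta$, whichever subsequence was
chosen.

Finally, Appendix~\ref{app:path} shows that for non-critical quenches and
large $\zeta$ the set $\Omega_\zeta$ contains the imaginary axis except for
at most three points. We have
$\ell^{-1}\ln|\chi|=\frac12{\cal U}_\ell(i\cot\lambda)+\ln|\sin\lambda|$,
and Theorem~\ref{thm:ising} covers a neighbourhood of $\lambda=0$. This
proves the following.

\begin{theorem}\label{thm:large}
Let $h>0$ and $t/\ell\to\zeta\in(0,\infty)$. For $s=i\lambda$ put
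$\Psi(\lambda,\zeta)=\frac12\intk\langle\ln|D_N|\rangle_k$.
\begin{itemize}
\item[(a)] For every $\lambda$,
$\limsup\ell^{-1}\ln|\chi(i\lambda,\ell,t)|\le\Psi(\lambda,\zeta)$.
\item[(b)] $\ell^{-1}\ln|\chi|\to\Psi$ in $L^1(d\lambda)$ on every bounded
interval on which $i\cot\lambda\in\Omega_\zeta$ almost everywhere.
\item[(c)] If $h_0,h\ne1$ and $h\neq h_0$, there is a $\zeta_0(h_0,h)$ such
that for all $\zeta>\zeta_0$
\be
\lim\int_{-\pi/2}^{\pi/2}d\lambda\,
\Big|\frac{\ln|\chi(i\lambda,\ell,t)|}{\ell}-\Psi(\lambda,\zeta)\Big|=0 .
\ee
\end{itemize}
\end{theorem}

\subsection{Comparison with the stationary state}
Consider a quench as in (c) with $h<1$. Let
$g(k)=\cos\lambda+i\sin\lambda\cos\Delta_k\,e^{i\theta_k}$, so that
$D_1=g(k)g(-k)$. The curve $\cos\Delta_k\,e^{i\theta_k}$ crosses the positive
imaginary axis once and transversally. This happens where $\cos k=h$, at
the point $i\cot\lambda_c$ with
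\be
\tan^2\lambda_c=1+\frac{(h-h_0)^2}{1-h^2}.
\ee
Thus $g$ has winding number $\pm1$ for $\lambda_c<\lambda<\pi/2$. This is
the regime left open in Ref.~\cite{GEC}.

As $\zeta\to\infty$, the set where $\nu_k>1$ has measure $O(1/\zeta)$. On it
$A_N$ is close to $\pm1$, so $\ln|D_N|=O(N)$. Hence
$\Psi(\lambda,\zeta)\to\intk\ln|g|$.

If instead $t\to\infty$ at fixed $\ell$, the $\varphi$-dependent part of $V$
drops out and $|\chi|\to|\det T_\ell(g)|$. The function $g$ is analytic near
the real axis. A small shift $k\to k+iy$ is a similarity transformation of
$T_\ell(g)$, but it changes $\intk\ln|g|$ by $\pm y$. We choose the sign of
$y$ that lowers this integral and apply the argument for \eqref{upper} to
the shifted symbol. This gives
\be
\limsup_{\ell\to\infty}\,\lim_{t\to\infty}\frac{\ln|\chi(i\lambda,\ell,t)|}{\ell}
<\intk\ln|g(k)|=\lim_{\zeta\to\infty}\Psi(\lambda,\zeta),\qquad
\lambda_c<\lambda<\frac\pi2 .
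\ee
In this regime the characteristic function at large but fixed $t/\ell$ is,
in the mean, exponentially larger than its stationary value. It therefore
cannot be matched to the stationary state by adjusting the constant in
\eqref{GECformula}. A related slow relaxation is known for the order
parameter correlator after quenches within the paramagnetic phase
\cite{CEF}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:conc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We have obtained the generating function of the transverse subsystem
magnetization after a field quench, Eq.~\eqref{main}, with all light cones
and harmonics in closed form and an error $O(\ln\ell)$ at all times. This
proves the conjectured non-oscillating coefficients of Ref.~\cite{GEC},
supplies all the others, and yields the cumulants and the large deviation
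rate function. We have also found the decay rate of the characteristic
function in the regime of non-zero winding number.

Some questions remain open. We have bounded the remainder in \eqref{main}
but not evaluated it. Outside the range of Theorem~\ref{thm:ising} we
control only $|\chi|$, and only in the mean over $\lambda$. For
$\zeta\le\zeta_0$, or for critical fields, we have not excluded that the
imaginary axis passes through bounded components of
$\mathbb C\setminus Z_\zeta$, where we have only the upper bound. Finally,
Theorem~\ref{thm:general} allows one oscillating phase per momentum. The
N\'eel quench involves both $\eps_k$ and $\eps_{k+\pi}$ and would require
walks in two dimensions.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma \ref{lem}}
\label{app:trace}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
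It suffices to consider scalar $g$. We write $\Pi_B$ for the projection on a
set of sites $B$, and put $Q_-=\Pi_{x\le0}$ and $Q_+=\Pi_{x>\ell}$.

\subsection{A propagation estimate}
Let $B=[x_-,x_+]$ consist of $\ell$ sites and let $d\in\mathbb Z$. We claim
that, with constants proportional to $\|g\|_{\rm BV}$,
\begin{align}
\Pi_{x>x_++d}\;gE_u\,\Pi_B&\approx0\quad\text{if $uv_k\le d$ wherever $g\neq0$},
\label{right}\\
\Pi_{x<x_-+d}\;gE_u\,\Pi_B&\approx0\quad\text{if $uv_k\ge d$ wherever $g\neq0$}.
\label{left}
\end{align}
The two statements are mirror images, so we prove the first. By (i) we may
restrict $g$ to one interval $J$ on which $\phi(k)=dk-u\eps_k$ has a
monotone, non-negative derivative.

The matrix element between the sites $x_++d+1+j'$ and $x_+-j$, with
$j'\ge0$ and $0\le j<\ell$, is $\frac1{2\pi}\int_Jg\,e^{i(\phi+mk)}dk$, where
$m=j+j'+1$. We insert $1=(\phi'+m)\int_0^\infty e^{-y(\phi'+m)}dy$ and
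integrate by parts in $k$:
\be
\int_Jg\,e^{i(\phi+mk)}dk=\int_0^\infty dy\int e^{m(ik-y)}\,d\rho_y(k),
\qquad d\rho_y=i\,e^{i\phi}\,d\big(1_J\,g\,e^{-y\phi'}\big).
\ee
The measure $\rho_y$ does not depend on $m$. Its total variation is at most
$C\|g\|_{\rm BV}$, because $e^{-y\phi'}$ is monotone with values in $[0,1]$.
The matrix $e^{(j+j'+1)(ik-y)}$ has rank one, and its trace norm is at most
\[
e^{-y}(1-e^{-2y})^{-1/2}\,\min\big(\ell,(1-e^{-2y})^{-1}\big)^{1/2}.
\]
The integral of this over $y>0$ is $O(\ln\ell)$, which proves the claim.

\subsection{Parts (a) and (b)}
Taking $u=d=0$ gives $(1-P)gP\approx0$. The same bound for $\bar g$ then
gives $[P,g]\approx0$, and conjugation by $E_u$ proves (a). Below, $\eta$ is
the indicator function of a set on which $v_k$ lies in some interval. By (i)
its variation is uniformly bounded, so it almost commutes with every $P_u$.

We first show that
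\be
P_{-u}(1-P)P_{u'}\approx0\qquad\text{for }u,u'\ge0 .
\label{convex}
\ee
Let $\eta$ indicate $v_k\ge0$. Then $Q_-\eta P_{u'}\approx0$ by
\eqref{left}, and $P_{-u}\eta Q_+\approx0$ by the adjoint of \eqref{right}.
Since $1-P=Q_-+Q_+$, we get $P_{-u}\eta(1-P)\eta P_{u'}\approx0$. The same
holds for $1-\eta$, with $Q_+$ and $Q_-$ exchanged. Adding the two relations
and using (a) proves \eqref{convex}.

Next we show that $(1-P)P_uP\approx0$ for all real $u$. By (a) it suffices
to bound
\[
K=(1-P)\,\eta E_uP\,\eta E_{-u}P
\]
when $\eta$ indicates one of the four sets on which $uv_k$ lies in
$(-\infty,-\ell)$, $[-\ell,0)$, $[0,\ell]$ or $(\ell,\infty)$. If
$|uv_k|>\ell$, then $P\eta E_{-u}P\approx0$ by \eqref{right} or
\eqref{left}.

If $0\le uv_k\le\ell$, let $P'=\Pi_{[1-\ell,0]}$. By \eqref{right} and
\eqref{left},
\[
(1-P)\eta E_uP\approx Q_+\eta E_uP,\qquad
P\eta E_{-u}P\approx(1-P')\eta E_{-u}P .
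\]
Therefore
\[
K\approx Q_+\eta P-(Q_+\eta E_uP')\,\eta E_{-u}P .
\]
Both terms are $\approx0$ by \eqref{right}, the second with $d=\ell$. The
remaining case is the mirror image of this one.

Taking adjoints gives $[P,P_u]\approx0$, and conjugation gives
$[P_u,P_{u'}]\approx0$. We may thus put three projections in increasing
order of $u_i$, and drop the middle one by a conjugate of \eqref{convex}.
This proves (b).

\subsection{Part (c)}
Let $\omega(x)=(\ell-|x|)_+$ and $p_k=uv_k$. We have
$\Tr[gPE_uP]=\sum_x\omega(x)\hat E_u(x)\hat g(-x)$. The error in (c) is
therefore $\sum_x\hat g(-x)\Upsilon(x)$, where
\be
\Upsilon(x)=\intk[\omega(x)-\omega(p_k)]\,e^{i(kx-u\eps_k)}
=\frac{i}{2\pi}\oint e^{i(kx-u\eps_k)}\,dG_x(p_k),\qquad
G_x(p)=\frac{\omega(x)-\omega(p)}{x-p}.
\label{Ups}
\ee
The second form follows by integration by parts around the circle. It
suffices to show that $\sum_x\Upsilon(x)e^{-ikx}$ has norm $O(\ln\ell)$ in
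$L^1(dk/2\pi)$.

The function $G_x(p)$ is bounded by $1$. It is absolutely continuous in $p$,
except for a jump at $p=x$ when $x\in\{0,\pm\ell\}$. These jumps contribute
$O(1)$ to three Fourier coefficients. For the rest we change variables to
$p$, filling in any jumps of $p_k$. By (i) each value of $p$ is covered a
bounded number of times. The factor $e^{ikx}$ in \eqref{Ups} only translates
the Fourier series. The $L^1$ norm is thus at most
\[
C+C\int_{-\infty}^\infty F(p)\,dp,\qquad
F(p)=\Big\|\sum_xG_x'(p)e^{-ikx}\Big\|_{L^1}.
\]

Now $\omega(x)=\frac12|x-\ell|+\frac12|x+\ell|-|x|$. For the function $|x|$,
the $p$-derivative of the divided difference vanishes unless $xp<0$, and
then equals
\[
\frac{2|x|}{(|p|+|x|)^2}=2\int_0^\infty y\,e^{-y|p|}\,|x|e^{-y|x|}\,dy .
\]
The series $\sum_{m\ge1}me^{-ym}e^{imk}$ has $L^1$ norm $1/(2\sinh y)$. So
$|x|$ contributes at most
$\int_0^\infty ye^{-y|p|}dy/\sinh y\le C/(1+|p|)$, and
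\[
F(p)\le C\sum_{d\in\{0,\pm\ell\}}\frac1{1+|p-d|}.
\]
The integral of this over $|p|\le2\ell^2$ is $O(\ln\ell)$. For
$|p|>2\ell^2$ we have $G'_x(p)=\omega(x)/(x-p)^2$. Hence
$F(p)\le4\ell^2/p^2$ there, and the integral is $O(1)$. This proves (c).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The set $\Omega_\zeta$ for large $\zeta$}
\label{app:path}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $h>0$, $h_0,h\ne1$ and $h\ne h_0$. We show that for large $\zeta$ the
set $\Omega_\zeta$ contains the imaginary axis, except possibly $0$ and, if
$h<1$, the points $\pm i\cot\lambda_c$. By \eqref{rec} the spectrum of $A_N$
is even in $k$ and invariant under complex conjugation. We can therefore
take $0\le k\le\pi$ and work in the upper half-plane.

\subsection{Reduction to a neighbourhood of $z=1$}
Let $q$ be the distance from $k$ to the nearer endpoint $k_e\in\{0,\pi\}$.
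Then $|v_k|$ is comparable to $q$. A section with $N\ge2$ enters $Z_\zeta$
only for $q$ comparable to $1/(N\zeta)$, and $N=1$ enters only for
$q\ge{\rm const}/\zeta$.

At $k_e$ the matrix $V$ equals $z_e=\pm1$, so $\|A_N-z_e\|\le Cq$ uniformly
in $N$. The eigenvalues with $N\ge2$ thus lie within $C/(N\zeta)$ of $z_e$.
Those with $N=1$ lie on the fixed curve
$\Gamma=\{\cos\Delta_k\,e^{\pm i\theta_k}\}$, which contains the points
$z_e$.

For $h>1$ we have $\cos\theta_k>0$. Then $\Gamma$ meets the imaginary axis
at most at $0$, and we are done. For $h<1$ and large $\zeta$, the positive
imaginary axis meets $Z_\zeta$ only at $z_c=i\cot\lambda_c$. We must join
the parts of the axis above and below $z_c$ by a path that avoids
$Z_\zeta$.

The angle $|\theta_k|$ decreases strictly from $\pi$ to $0$, and
$\cos\Delta_k>0$ for $\cos k\le h$. So
\[
\Gamma_0=\{\cos\Delta_k\,e^{i|\theta_k|}:\ \arccos h\le k<\pi\}
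\]
is a simple arc from $z_c$ to $1$. No other branch of $\Gamma$ meets it.
Indeed, such a branch would need $\cos\Delta_{k'}<0$, which requires
$h_0>1$. In that case $|\Delta|=|\theta|-|\theta^0|$. An intersection would
give $|\theta_k|+|\theta_{k'}|=\pi=|\Delta_k|+|\Delta_{k'}|$, and hence
$\theta^0_k=0$, which is false for $0<k<\pi$.

For large $\zeta$ we can therefore follow either side of $\Gamma_0$ from
$z_c$ to within any fixed distance of $1$. It remains to pass from one side
to the other near $z=1$.

\subsection{The spectrum near $z=1$}
The endpoints with $z_e=1$ are $k_e=\pi$ and, if $h_0>1$, also $k_e=0$.
Near them \eqref{AN} gives $A_N=1+iq{\cal J}+O(q^2)$, up to a diagonal
change of signs. Here ${\cal J}$ is tridiagonal with zero diagonal and
off-diagonal entries $\alpha,\delta,\alpha,\dots,\alpha$, where
$\alpha=|\theta'_{k_e}|$ and $\delta=|\Delta'_{k_e}|$. Explicitly,
\be
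\frac\delta\alpha=\frac{|h-h_0|}{h_0+1}\in(0,1)\quad(k_e=\pi),\qquad
\frac\delta\alpha=\frac{h_0-h}{h_0-1}>1\quad(k_e=0).
\label{ratio}
\ee
The eigenvalues $\kappa$ of ${\cal J}$ are simple, and they are non-zero
because $\det{\cal J}=(-\alpha^2)^N$. A normalized real eigenvector $\psi$
satisfies $\psi_{2N}^2=\psi_1^2$ by reflection symmetry. It has weight
$\frac12$ on the odd sites and on the even sites, since $\kappa\ne0$.

Each label $(k_e,N,\kappa)$ defines an arc of eigenvalues
$z=1+iq\kappa+O(q^2)$. By \eqref{AN}, $1-A_N^\dagger A_N$ is $\sin^2\Delta_k$
times the projection on the first and last sites. First order perturbation
theory at fixed $N$ then shows that along the arc
\be
\varrho(z)\equiv\frac{1-|z|^2}{|1-z|^2}=\varrho_\kappa+O(q),\qquad
\varrho_\kappa=\frac{2\delta^2\psi_1^2}{\kappa^2}.
\label{rho}
\ee
For $N=1$ we have $\varrho_\kappa=\delta^2/\alpha^2$. Let $\varrho_*$ be
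this value at $k_e=\pi$, the one that belongs to $\Gamma_0$. By
\eqref{ratio} the value at $k_e=0$ is different.

\emph{Only finitely many labels have $\varrho_\kappa=\varrho_*$.} To see
this, put $y_j=\psi_{2j}$ and $y_0=0$. The eigenvalue equation gives
$y_{j+1}+y_{j-1}={\rm const}\cdot y_j$ for $1\le j<N$, so that
$y_j^2-y_{j+1}y_{j-1}=y_1^2$. Summing over $j$ gives
$(N-1)y_1^2\le2\sum_jy_j^2=1$. Since $\kappa\psi_1=\alpha y_1$,
\be
\kappa^2\psi_1^2\le\frac{\alpha^2}{N-1}.
\label{b1}
\ee
The triangle inequality applied to
$\kappa\psi_{2j}=\alpha\psi_{2j-1}+\delta\psi_{2j+1}$, with $\psi_{2N+1}=0$,
gives
\be
\Big|\alpha-\delta\sqrt{1-2\psi_1^2}\,\Big|\le|\kappa| .
\label{b2}
\ee
Suppose $\varrho_\kappa=\varrho_*$ along a sequence with $N\to\infty$. Then
$\psi_1^2/\kappa^2$ is constant, and \eqref{b1} forces $\kappa\to0$ and
$\psi_1\to0$. By \eqref{b2} this gives $\alpha=\delta$, contradicting
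\eqref{ratio}.

\subsection{Construction of the path}
We make four choices, in this order and independently of $\zeta$.
\begin{enumerate}
\item Choose $r_1>0$ so small that, for large $\zeta$, the finitely many arcs
with $\varrho_\kappa=\varrho_*$ stay in $|1-z|>r_1/\zeta$. This is possible
because $q\ge{\rm const}/\zeta$ on each of them.
\item Choose $N_1$ such that all arcs with $z_e=1$ and $N>N_1$ lie in
$|1-z|<r_1/\zeta$.
\item Choose $\epsilon\in(0,\varrho_*)$ such that every label with
$N\le N_1$ has either $\varrho_\kappa=\varrho_*$ or
$|\varrho_\kappa-\varrho_*|>2\epsilon$.
\item Choose $r_0$ so small that the error in \eqref{rho} is less than
$\epsilon/2$ on $\Gamma\cap\{0<|1-z|\le r_0\}$.
\end{enumerate}
For large $\zeta$ the error is also less than $\epsilon/2$ on all arcs with
$2\le N\le N_1$.

The level sets of $\varrho$ are circles tangent to the unit circle at $1$.
Follow the level set $\varrho=\varrho_*-\epsilon$ from $|1-z|=r_0$ down to
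$|1-z|=r_1/\zeta$. Move along the latter circle until
$\varrho=\varrho_*+\epsilon$, and return along that level set to
$|1-z|=r_0$. By the four choices this path avoids $Z_\zeta$. Its endpoints
do not depend on $\zeta$, and the short arc of $|1-z|=r_0$ between them
meets $\Gamma$ only where it crosses $\Gamma_0$. They therefore lie on
opposite sides of $\Gamma_0$, which completes the proof.

\begin{thebibliography}{99}
\bibitem{PBC} G. Parez, R. Bonsignori and P. Calabrese, J. Stat. Mech. (2021) 093102.
\bibitem{BCCKR} B. Bertini, P. Calabrese, M. Collura, K. Klobas and C. Rylands,
Phys. Rev. Lett. {\bf 131}, 140401 (2023).
\bibitem{BKCCR} B. Bertini, K. Klobas, M. Collura, P. Calabrese and C. Rylands,
arXiv:2306.12404.
\bibitem{TKBC} R. Travaglino, K. Klobas, B. Bertini and P. Calabrese, arXiv:2607.19208.
\bibitem{HDR} D. X. Horv\'ath, B. Doyon and P. Ruggiero, arXiv:2411.14406.
\bibitem{HB} D. X. Horv\'ath and B. Bertini, arXiv:2609.09139.
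\bibitem{CC} P. Calabrese and J. Cardy, J. Stat. Mech. (2005) P04010.
\bibitem{FC} M. Fagotti and P. Calabrese, Phys. Rev. A {\bf 78}, 010306(R) (2008).
\bibitem{CEF} P. Calabrese, F. H. L. Essler and M. Fagotti, J. Stat. Mech. (2012) P07016.
\bibitem{CD} R. W. Cherng and E. Demler, New J. Phys. {\bf 9}, 7 (2007).
\bibitem{IA} D. A. Ivanov and A. G. Abanov, Phys. Rev. E {\bf 87}, 022114 (2013).
\bibitem{Klich} I. Klich, J. Stat. Mech. (2014) P11006.
\bibitem{GEC} S. Groha, F. H. L. Essler and P. Calabrese,
SciPost Phys. {\bf 4}, 043 (2018), arXiv:1803.09755.
\bibitem{GDE} E. Granet, H. Dreyer and F. H. L. Essler, arXiv:2106.08359.
\bibitem{Collura} M. Collura, arXiv:1906.00948.
\bibitem{Kac} M. Kac, Duke Math. J. {\bf 21}, 501 (1954).
\bibitem{LW} H. J. Landau and H. Widom, J. Math. Anal. Appl. {\bf 77}, 469 (1980).
\bibitem{Sobolev} A. V. Sobolev, Mem. Amer. Math. Soc. {\bf 222}, no. 1043 (2013).
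\bibitem{Widom} H. Widom, Oper. Theory Adv. Appl. {\bf 48}, 387 (1990).
\bibitem{Tilli} P. Tilli, J. Math. Anal. Appl. {\bf 239}, 390 (1999).
\bibitem{Pfeuty} P. Pfeuty, Ann. Phys. {\bf 57}, 79 (1970).
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and
Applications}, 2nd ed. (Springer, 1998), Theorem 2.3.6.
\end{thebibliography}

\end{document}
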